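# Curves on K-theory beyond connective rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCandless proved that the spectrum of curves $\varprojlim_n\Omega K(R[t]/t^n,(t))$ of a connective $\mathbf E_1$-ring $R$ is $\mathrm{TR}(R)$. We extend this theorem to a class of nonconnective rings that includes $KU$, $KO$, $\mathrm{Tmf}$ and the Morava $K$- and $E$-theories. For these rings the answer is a logarithmic form of $\mathrm{TR}$. The extension rests on a theorem of the heart for the tower $K(\mathcal C[t]/t^n)$, with a uniform linear bound. We also find the exact connectivity range of the original formula: it holds for all $(-d)$-connective rings if and only if $d\le 1$.

## 1. Introduction

Let $A_n=\mathbf S[t]/t^n$ be the suspension spectrum of the pointed monoid $\{0,1,t,\dots,t^{n-1}\}$. For a small stable ∞-category $\mathcal C$ put

$$\mathcal C_n=\mathcal C\otimes\mathrm{Perf}(A_n),\qquad \mathrm{Cur}(\mathcal C)=\varprojlim_n\ \Omega\,\mathrm{fib}\big(K(\mathcal C_n)\to K(\mathcal C_1)\big),$$

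where $K$ is nonconnective $K$-theory. For $\mathcal C=\mathrm{Perf}(R)$ this is the spectrum of curves $\mathrm{Cur}(R)=\varprojlim\Omega K(R[t]/t^n,(t))$.

### What was known

Hesselholt [Hes] identified curves with $\mathrm{TR}$ for commutative $\mathbf Z/p^j$-algebras. Betley and Schlichtkrull [BS] proved a profinitely completed variant for $\mathrm{TC}$ of discrete rings. McCandless [McC, Theorem A] proved that

$$\mathrm{Cur}(R)\simeq \mathrm{TR}(R)\tag{$*$}$$

for every connective $\mathbf E_1$-ring $R$. There have been three relevant developments since.

* Krause, McCandless and Nikolaus [KMN] removed the boundedness hypothesis from the $\mathrm{TC}$ half of the argument. The comparison with $K$-theory still depends on the Dundas–Goodwillie–McCarthy theorem.
* Levy [Lev] and Levy–Sosnilo [LS] extended trace methods to $(-1)$-connective rings and then to *$c$-categories*. By [LS, Theorem 0.2], for a $c$-category $\mathcal C$ of width $w$ there is a connective ring $\Gamma$ with $E(\mathcal C)\simeq\Sigma^{-w}E(\Gamma)$ for every localizing invariant $E$. Hence $(*)$ holds for $c$-categories, and in particular for $(-1)$-connective rings. This is the most general form of $(*)$ that I know of. It only reaches categories whose $\mathrm{THH}$ is bounded below.
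* Efimov [E1] used $(*)$ to show that $\mathrm{TR}$ of connective rings is corepresented in localizing motives by the reduced affine line.

### New results

Modules are left modules. A discrete ring is *regular* if it is left noetherian and every finitely generated module has finite projective dimension.

Suppose an ideal $J$ of a discrete ring $\Lambda$ is generated by central elements $x_1,\dots,x_k$. Let $\mathrm{Perf}(\Lambda\text{ on }J)$ be the category of perfect complexes $P$ with $P[x_i^{-1}]=0$ for all $i$.

**Theorem 1.1.** *Let $r$ be a connective $\mathbf E_1$-ring, let $\Lambda=\pi_0r$, and let $J\subseteq\Lambda$ be an ideal generated by finitely many central elements. Assume that $\Lambda/J$ is left noetherian and that every finitely generated $\Lambda/J$-module is perfect over both $\Lambda$ and $r$. Let $r\to R$ be the finite localization that kills $\Lambda/J$. Then there is a cofibre sequence*

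$$\mathrm{TR}(\Lambda\text{ on }J)\longrightarrow \mathrm{TR}(r)\longrightarrow \varprojlim_n\Omega K(R[t]/t^n,(t)).$$

*The first map is the transfer, induced by restriction of scalars along $r\to\Lambda$.*

Here $\mathrm{Perf}(R)$ is the idempotent completion of the Verdier quotient of $\mathrm{Perf}(r)$ by the thick subcategory generated by $\Lambda/J$. For $J=\Lambda$ the hypotheses are empty and $R=r$. That case is McCandless's theorem, which our proof uses as an input. The case $J=0$ gives the following.

**Corollary 1.2.** *Let $R$ be $KO$, or $\mathrm{Tmf}$, or any $\mathbf E_1$-ring with regular $\pi_0R$ that has a unit in some degree $d>0$ and homotopy only in degrees divisible by $d$. Then*

$$\mathrm{Cur}(R)\simeq\mathrm{cofib}\big(\mathrm{TR}(\pi_0R)\xrightarrow{\ \mathrm{transfer}\ }\mathrm{TR}(\tau_{\ge0}R)\big).$$

This covers $KU$ and the Morava theories $K(h)$ and $E_h$ at every height $h\geq1$. For $KU$ the right side is the $\mathrm{TR}$ version of the relative, or logarithmic, term $\mathrm{THH}(ku|KU)$ of Blumberg–Mandell [BM]. So this term can be recovered from the $K$-theory of the rings $KU[t]/t^n$ alone.

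The main step is the next theorem.

**Theorem 1.3 (theorem of the heart for curves).** *Let $\mathcal C$ be a small stable ∞-category with a bounded $t$-structure whose heart $\mathcal A$ is noetherian. Put*

$$Q(n)=\mathrm{cofib}\big(K(D^b(\mathcal A)_n)\to K(\mathcal C_n)\big).$$

*Then $\pi_jQ(10n)\to\pi_jQ(n)$ is zero for all $n\ge1$ and all $j\in\mathbf Z$. In particular, $\mathrm{Cur}(D^b(\mathcal A))\to\mathrm{Cur}(\mathcal C)$ is an equivalence. For an arbitrary heart, the vanishing statement holds for $j\ge0$.*

Theorems of the heart are known for $K$-theory [Bar, AGH, E2] and for homotopy $K$-theory [E2]. They do not apply to $\mathcal C_n$, which in general has no bounded $t$-structure.

**Theorem 1.4.** *Let $\mathcal C$ have a bounded $t$-structure whose heart is the category of finitely generated modules over a left noetherian ring $\Lambda$. If $I\subseteq\Lambda$ is a nilpotent ideal and $\Lambda/I$ is regular, then $\mathrm{Cur}(\mathcal C)\simeq\mathrm{TR}(\Lambda/I)$.*

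*In particular, let $R$ be an $\mathbf E_1$-ring such that $\pi_0R$ is a field $k$, $\pi_{-1}R=0$, and $\pi_iR=0$ for $i>0$. Then $\mathrm{Cur}(R)\simeq\mathrm{TR}(k)$.*

The last theorem shows that the right side of $(*)$ has to be changed in these results.

**Theorem 1.5.** *For $R=KU$, and for the trivial square-zero extension $R=\mathbf Q\oplus\Sigma^{-2}\mathbf Q$, the spectra $\mathrm{Cur}(R)$ and $\mathrm{TR}(R)$ are not equivalent, even abstractly. Consequently $(*)$ holds for all $(-d)$-connective $\mathbf E_1$-rings if and only if $d\le1$.*

The "if" direction is the known consequence of [McC] and [LS] recalled above.

### Method

The bimodule $A_n$ is not perfect for $n\geq 2$. It does become a retract of a finite cell bimodule when one action is restricted to $A_N$ for $N>n$ (§3). This proves a quantitative form of Theorem 1.3 for functors that have a section (§4).

A general functor is an infinite composite of steps, each controlled by a functor with a section (§5). Each step forces us to raise the exponent $n$ by some factor, and the product of these factors converges. A transfer argument removes the rounding errors (§6).

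Efimov [E2] uses a tower of the kind in §5, built from deformed tensor algebras. I construct it using lax pullbacks in the style of Land–Tamme [LT]. The deduction of dévissage in §7 follows the idea of [E3].

## 2. Conventions and quoted results

Stable categories are small stable ∞-categories, apart from Ind-completions and categories of all modules. We write $\mathrm{map}$ for mapping spectra and $\mathrm{Ext}^i=\pi_{-i}\mathrm{map}$. For a spectrum $X$, the notation $X\le d$ means that $\pi_iX=0$ for $i>d$.

A *localizing invariant* is a functor from stable categories to spectra that inverts idempotent completion and takes Verdier sequences to cofibre sequences. Such a functor is additive on cofibre sequences of exact functors. The functors $\mathcal C\mapsto K(\mathcal C_n)$ are localizing and preserve filtered colimits [BGT]. Hence $\mathrm{Cur}$ is localizing.

As in [McC], put $\mathrm{TR}(X)=\mathrm{map}_{\mathrm{CycSp}}(\widetilde{\mathrm{THH}}(\mathbf S[t]),X)$ and $\mathrm{TR}(\mathcal C)=\mathrm{TR}(\mathrm{THH}(\mathcal C))$. This is also localizing. It agrees with classical $\mathrm{TR}$ when $\mathrm{THH}$ is bounded below.

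A *$t$-category* is a stable category with a bounded $t$-structure. It is automatically idempotent complete [AGH, §2]. A *heart equivalence* is a $t$-exact functor between $t$-categories that induces an equivalence of hearts. It commutes with homotopy objects, so it reflects connectivity, coconnectivity and zero objects.

We use the following results.

**(A)** [McC, Theorems A and C]. For bounded below cyclotomic spectra $X$ there is a natural equivalence $\mathrm{TR}(X)\simeq\varprojlim\Omega\,\mathrm{TC}(X\otimes\widetilde{\mathrm{THH}}(A_n))$. The cyclotomic trace therefore gives a map $\tau\colon\mathrm{Cur}(\mathcal C)\to\mathrm{TR}(\mathcal C)$, natural in exact functors between categories with bounded below $\mathrm{THH}$. It is an equivalence for perfect modules over a connective ring.

**(B)** [Bar, Theorem 6.1], [AGH, Theorems 2.35 and 3.6]. A heart equivalence induces an isomorphism on $K_j$ for $j\ge-1$. If the heart is noetherian, it does so for all $j$.

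**(C)** [Nee], [NS, §I.3]. Let $\mathcal P\subseteq\mathcal L$ be a thick subcategory and let $Y,Z\in\mathcal L$. Suppose $Z\to Z'$ is a map in $\mathrm{Ind}\,\mathcal L$ with fibre in $\mathrm{Ind}\,\mathcal P$, and $\mathrm{map}(P,Z')=0$ for all $P\in\mathcal P$. Then $\mathrm{map}_{\mathcal L/\mathcal P}(Y,Z)\simeq\mathrm{map}(Y,Z')$. Also, a compact object in the localizing subcategory generated by some compact objects lies in the thick subcategory they generate.

The category $\mathcal C_n$ is the thick subcategory of $A_n$-modules in $\mathrm{Ind}\,\mathcal C$ generated by the modules $A_n\otimes X$ with $X\in\mathcal C$. If $\mathcal C$ is idempotent complete, the forgetful functor gives a right adjoint $u\colon\mathcal C_n\to\mathcal C$ of $A_n\otimes-$, and $u(A_n\otimes X)\simeq X^{\oplus n}$. For $N\ge n$ let $\rho\colon\mathcal C_N\to\mathcal C_n$ be extension of scalars. An exact functor $F\colon\mathcal B\to\mathcal C$ induces functors $F\colon\mathcal B_n\to\mathcal C_n$ that commute with $A_n\otimes-$, $u$ and $\rho$.

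**Definition 2.1.** A heart equivalence $F\colon\mathcal B\to\mathcal C$ has *depth $\ge m$* if for all $a,b\in\mathcal B^\heartsuit$,

$$\mathrm{fib}\big(\mathrm{map}(a,b)\to\mathrm{map}(Fa,Fb)\big)\le-m-1.$$

Equivalently, on objects of the heart, $F$ is bijective on $\mathrm{Ext}^i$ for $i<m$ and injective on $\mathrm{Ext}^m$.

Induction on Postnikov towers then gives

$$\mathrm{fib}\big(\mathrm{map}(X,Y)\to\mathrm{map}(FX,FY)\big)\le c-m-1\qquad(X\in\mathcal B_{\ge0},\ Y\in\mathcal B_{\le c}).\tag{2.1}$$

Every $t$-category $\mathcal C$ with heart $\mathcal A$ receives a heart equivalence $D^b(\mathcal A)\to\mathcal C$, the realization functor [BCKW, §7.4]. The next two lemmas are standard; see [BBD, 3.1.17 and 1.3.13].

**Lemma 2.2.** *Every heart equivalence $F\colon D^b(\mathcal A)\to\mathcal C$ has depth $\ge2$.*

*Proof.* On both sides, negative Ext groups vanish and $\mathrm{Ext}^1$ classifies extensions in the heart. So $F$ is bijective on $\mathrm{Ext}^{\le1}$.

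A class $\xi\in\mathrm{Ext}^2_{\mathcal A}(a,b)$ is killed by some epimorphism $a'\to a$. If $a''$ is its kernel, then $\xi=\partial\eta$ for some $\eta\in\mathrm{Ext}^1(a'',b)$. If $F\xi=0$, then $F\eta$ extends to $Fa'$. So $\eta$ extends to $a'$, and $\xi=0$. ∎

**Lemma 2.3.** *Let $\sigma\colon\mathcal B\to\mathcal T$ be an exact functor from a $t$-category to a stable category. Suppose that $\sigma$ is bijective on $\mathrm{Ext}^i(a,b)$ for $i\le1$ and $a,b\in\mathcal B^\heartsuit$. Suppose also that $\sigma(\mathcal B^\heartsuit)$ generates $\mathcal T$ under shifts and extensions. Then $\mathcal T$ has a bounded $t$-structure for which $\sigma$ is a heart equivalence.*

*Proof.* Let $\mathcal A$ be the essential image of the heart. Write $\mathcal X*\mathcal Y$ for the class of objects $Z$ that fit into a cofibre sequence $X\to Z\to Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative, and:

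* $\mathcal A*\mathcal A\subseteq\mathcal A$, by surjectivity on $\mathrm{Ext}^1$;
* $\mathcal A*\Sigma\mathcal A\subseteq\Sigma\mathcal A*\mathcal A$, because the cofibre of a morphism in $\mathcal A$ comes from the corresponding cofibre in $\mathcal B$;
* $\mathcal A*\Sigma^i\mathcal A\subseteq\Sigma^i\mathcal A*\mathcal A$ for $i\ge2$, because these extensions split.

So every object lies in $\Sigma^d\mathcal A*\Sigma^{d-1}\mathcal A*\dots*\Sigma^c\mathcal A$ for some $c\le d$. Define $\mathcal T_{\ge0}$ by requiring $c\ge0$, and $\mathcal T_{\le0}$ by requiring $d\le0$. Orthogonality follows from the vanishing of negative Ext groups. The filtration just found is then the Postnikov filtration, so the heart is $\mathcal A$. ∎

## 3. The diagonal bimodule

**Lemma 3.1.** *Let $h,n,N\ge1$ satisfy $hN\ge(h+1)n$. There are $A_n$-bimodules $W_0=0,W_1,\dots,W_{2h}$ and cofibre sequences*

$$\Sigma^{d-1}A_n\otimes A_n\to W_d\to W_{d+1}$$

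*such that $A_n$ is a retract of $W_{2h}$ as an $(A_n,A_N)$-bimodule.*

*Proof.* Work in graded spectra, with $t$ of weight $1$, and write $(w)$ for a shift of weight by $w$. Put $A_n^e=A_n\otimes A_n$. Its integral homology is $P=\mathbf Z[x,y]/(x^n,y^n)$, in degree $0$.

The $P$-module $\mathbf Z[t]/t^n$ has the standard periodic resolution

$$\cdots\to P(w_2)\to P(w_1)\to P(w_0),\qquad w_{2i}=in,\quad w_{2i+1}=in+1.$$

The differentials are alternately $x-y$ and $\sum_i x^iy^{n-1-i}$. Let $\Omega_d$ be the $d$th syzygy. Thus $\Omega_0=\mathbf Z[t]/t^n$, there are exact sequences $0\to\Omega_{d+1}\to P(w_d)\to\Omega_d\to0$, and $\Omega_{2i}\cong(\mathbf Z[t]/t^n)(in)$.

We construct graded $A_n^e$-modules $A_n=V_0\to V_1\to\cdots$ such that $V_d$ is $d$-connective and has homology $\Omega_d$, concentrated in degree $d$. Given $V_d$, the Hurewicz theorem provides a map $\Sigma^dA_n^e(w_d)\to V_d$ that induces $P(w_d)\to\Omega_d$. Let $V_{d+1}$ be its cofibre. It is bounded below and has the required homology, so it is $(d+1)$-connective.

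Put $W_d=\mathrm{fib}(A_n\to V_d)$. The cofibre of $W_d\to W_{d+1}$ is $\Sigma^dA_n^e(w_d)$, and $\mathrm{colim}\,W_d\simeq A_n$. The module $V=V_{2h}$ is $2h$-connective. It vanishes in weights $\ge(h+1)n$, because its homology does.

The same construction for $N$ gives $A_N$ a cell structure over $A_N^e$, with one cell $\Sigma^dA_N^e(w'_d)$ for each $d\ge0$. For $d\ge2h$ we have $w'_d\ge hN\ge(h+1)n$. The spectrum of weight-preserving maps from the $d$th cell to $V$ is $\Sigma^{-d}$ of the weight $w'_d$ part of $V$. It is $1$-connective for $d<2h$ and zero for $d\ge2h$. Hence every graded $A_N^e$-linear map $A_N\to V$ is null.

It follows that the map of $A_N$-bimodules $A_N\to A_n$ lifts to $W_{2h}$. Extending scalars on the left turns this lift into a section of $W_{2h}\to A_n$ as a map of $(A_n,A_N)$-bimodules. Now forget the grading. ∎

**Lemma 3.2.** *Let $\mathcal B$ be a $t$-category with heart $\mathcal A$, and let $hN\ge(h+1)n$. There are a $t$-category $\mathcal G$ and exact functors*

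$$f\colon\mathcal B_n\to\mathcal G,\qquad q\colon\mathcal G\to\mathcal B_n,\qquad\varepsilon\colon\mathcal B_N\to\mathcal B_n$$

*with the following properties.*

1. *There is an equivalence $qf\rho\simeq\rho\oplus\varepsilon$ of functors $\mathcal B_N\to\mathcal B_n$.*
2. *For $g\in\mathcal G^\heartsuit$, the object $qg$ is an iterated extension of objects $\Sigma^eA_n\otimes a$ with $a\in\mathcal A$ and $0\le e\le2h-1$. In particular, $uq(\mathcal G_{\le0})\subseteq\mathcal B_{\le2h-1}$.*
3. *If $\mathcal A$ is noetherian, so is $\mathcal G^\heartsuit$.*

*Proof.* We construct $(\mathcal G^d,f_d,q_d)$ for $0\le d\le2h$, starting with $\mathcal G^0=0$. We require $q_df_d\simeq W_d\otimes_{A_n}-$, property (3), and property (2) with $d$ in place of $2h$.

Let $\mathcal G^{d+1}$ be the stable category of triples

$$\big(Y\in\mathcal B,\ \ g\in\mathcal G^d,\ \ \alpha\colon\Sigma^{d-1}A_n\otimes Y\to q_dg\big).$$

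Set $q_{d+1}(Y,g,\alpha)=\mathrm{cofib}(\alpha)$. Set $f_{d+1}(X)=(uX,f_dX,\alpha_X)$, where $\alpha_X$ is obtained by tensoring the attaching map of Lemma 3.1 with $X$ over $A_n$. Then $q_{d+1}f_{d+1}\simeq W_{d+1}\otimes_{A_n}-$.

By adjunction, $\alpha$ is the same as a map $Y\to\Phi g$, where $\Phi=\Sigma^{1-d}uq_d$. The functor $\Phi$ is left $t$-exact by the inductive hypothesis. Call a triple connective if both $Y$ and $g$ are, and similarly for coconnective. Mapping spaces in $\mathcal G^{d+1}$ have the form

$$\mathrm{Map}(Y,Y')\times_{\mathrm{Map}(Y,\Phi g')}\mathrm{Map}(g,g').$$

If the source is $\ge0$ and the target is $\le-1$, all three spaces are contractible.

For any triple, the composite $\tau_{\ge0}Y\to\Phi g\to\Phi\tau_{\le-1}g$ is null. So there is a morphism $(\tau_{\ge0}Y,\tau_{\ge0}g,\alpha')\to(Y,g,\alpha)$ whose cofibre is $\le-1$. We have therefore defined a bounded $t$-structure.

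Property (2) follows from the cofibre sequence $q_dg\to q_{d+1}(Y,g,\alpha)\to\Sigma^dA_n\otimes Y$. Property (3) holds because the functor $(\mathcal G^{d+1})^\heartsuit\to\mathcal A\times(\mathcal G^d)^\heartsuit$ is exact and reflects zero objects.

Take $\mathcal G=\mathcal G^{2h}$. By Lemma 3.1, $W_{2h}\simeq A_n\oplus W'$ as $(A_n,A_N)$-bimodules. The module $W'$ is perfect over $A_n$, since $W_{2h}$ is. Then (1) holds with $\varepsilon=W'\otimes_{A_N}-$. ∎

## 4. Heart equivalences with a section

**Proposition 4.1.** *Let $p\colon\mathcal P\to\mathcal B$ be a heart equivalence of depth $\ge2h$, with $h\geq 1$. Let $s\colon\mathcal B\to\mathcal P$ be exact with $ps\simeq\mathrm{id}$. If $hN\ge(h+1)n$, then the image of*

$$\rho_*\colon K_j(\mathcal P_N)\to K_j(\mathcal P_n)$$

*lies in $s_*K_j(\mathcal B_n)$ for $j\ge-1$. If the heart is noetherian, this holds for all $j$.*

*Proof.* Take $\mathcal G,f,q,\varepsilon$ from Lemma 3.2, and form the pullback

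$$\mathcal T=\mathcal G\times_{\mathcal B_n}\mathcal P_n.$$

Its objects are pairs $(g,X)$ with an equivalence $qg\simeq pX$. The projection $\mathcal T\to\mathcal G$ has the section $\sigma(g)=(g,sqg)$. We first show that $\sigma$ is a heart equivalence.

*Step 1: an estimate.* Let $g\in\mathcal G^\heartsuit$, and let $T=(g',X)\in\mathcal T$ with $g'\in\mathcal G_{\le0}$. We claim that

$$\mathrm{fib}\big(\mathrm{map}_{\mathcal T}(\sigma g,T)\to\mathrm{map}_{\mathcal G}(g,g')\big)\le-2.\tag{4.1}$$

This fibre is also the fibre of $\mathrm{map}_{\mathcal P_n}(sqg,X)\to\mathrm{map}_{\mathcal B_n}(qg,pX)$. By Lemma 3.2(2) and adjunction, it is an iterated extension of spectra

$$\mathrm{fib}\big(\mathrm{map}_{\mathcal P}(\Sigma^esa,uX)\to\mathrm{map}_{\mathcal B}(\Sigma^ea,puX)\big),\qquad a\in\mathcal B^\heartsuit,\ e\ge0.$$

We have $psa\simeq a$ and $puX\simeq uqg'\in\mathcal B_{\le2h-1}$. Since $p$ is a heart equivalence, $sa\in\mathcal P^\heartsuit$ and $uX\in\mathcal P_{\le2h-1}$. By (2.1), each of these spectra is $\le(2h-1)-2h-1=-2$. This proves (4.1).

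*Step 2: $\sigma$ is a heart equivalence.* Take $T=\sigma g'$ with $g'\in\mathcal G^\heartsuit$. The map in (4.1) is then split by $\sigma$. So $\sigma$ is bijective on $\mathrm{Ext}^{\le1}$ between objects of the heart.

Next we show that every $T=(g',X)$ is built from $\sigma(\mathcal G^\heartsuit)$ by shifts and extensions. We use induction on the number of nonzero homotopy objects of $g'$. If $g'=0$, then $puX=0$, so $X=0$.

Otherwise, shift so that $g'\in\mathcal G_{\le0}$ and $g=\pi_0g'\ne0$. By (4.1), the canonical map $g\to g'$ lifts to a map $\sigma g\to T$. Its cofibre lies over $\tau_{\le-1}g'$, so the inductive hypothesis applies to it.

By Lemma 2.3, $\sigma$ is a heart equivalence. By (B) and Lemma 3.2(3), the map $\sigma_*\colon K_j(\mathcal G)\to K_j(\mathcal T)$ is bijective in the stated range.

*Step 3: factoring $\rho$.* Let $\mathrm{pr}\colon\mathcal T\to\mathcal P_n$ be the other projection. Since $\mathrm{pr}\circ\sigma=sq$, Step 2 shows that the image of $\mathrm{pr}_*$ lies in $s_*K_j(\mathcal B_n)$. Define an exact functor

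$$\Theta\colon\mathcal P_N\to\mathcal T,\qquad \Theta(X)=(f\rho pX,\ \rho X\oplus s\varepsilon pX),$$

using the natural equivalence $qf\rho pX\simeq\rho pX\oplus\varepsilon pX\simeq p(\rho X\oplus s\varepsilon pX)$. Then $\rho_*=\mathrm{pr}_*\Theta_*-s_*\varepsilon_*p_*$. Both terms take values in $s_*K_j(\mathcal B_n)$. ∎

## 5. Increasing the depth

**Proposition 5.1.** *Let $F\colon\mathcal B\to\mathcal C$ be a heart equivalence of depth $\ge m\ge2$. Let $\mathcal P=\mathcal B\times_{\mathcal C}\mathcal B$, with first projection $p$ and diagonal $\Delta$.*

1. *The category $\mathcal P$ is a $t$-category, and $p$ is a heart equivalence of depth $\ge m$ with section $\Delta$.*
2. *The functor $F$ factors into heart equivalences $\mathcal B\to\mathcal B^+\xrightarrow{F^+}\mathcal C$, where $F^+$ has depth $\ge2m-1$.*
3. *Naturally in the localizing invariant $E$, there is an equivalence*
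$$\mathrm{cofib}\big(E(\mathcal B)\to E(\mathcal B^+)\big)\simeq\Sigma\,\mathrm{cofib}\big(E(\mathcal B)\xrightarrow{\Delta}E(\mathcal P)\big).$$

*Proof.* Let $\mathcal A$ be the heart. For $a,b\in\mathcal A$ put

$$D(a,b)=\mathrm{fib}\big(\mathrm{map}(a,b)\to\mathrm{map}(Fa,Fb)\big)\le-m-1.$$

*Proof of (1).* Since $F$ is $t$-exact, $\mathcal P$ has the componentwise bounded $t$-structure. Its heart is $\mathcal A\times_{\mathcal A}\mathcal A=\Delta(\mathcal A)$. The fibre of $p$ on $\mathrm{map}(\Delta a,\Delta b)$ is $D(a,b)$.

*Construction of $\mathcal B^+$.* Let $\mathcal L$ be the stable category of triples $(X,Y,\varphi\colon FX\to FY)$ with $X,Y\in\mathcal B$. The kernel of the exact functor

$$c\colon\mathcal L\to\mathcal C,\qquad c(X,Y,\varphi)=\mathrm{cofib}(\varphi),$$

is $\mathcal P$. Let $\mathcal B^+=\mathcal L/\mathcal P$, and let $F^+$ be induced by $c$.

Put $\iota Y=(0,Y,0)$ and $\lambda X=\Sigma^{-1}(X,0,0)$. The functor $\mathcal B\to\mathcal B^+$ is induced by $\iota$, and $c\iota\simeq F$. There is a cofibre sequence

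$$\lambda X\to\iota X\to\Delta X,\tag{5.1}$$

so $\lambda X\simeq\iota X$ in $\mathcal B^+$. Every $(X,Y,\varphi)$ is an extension of $(X,0,0)$ by $\iota Y$. Hence $\iota(\mathcal A)$ generates $\mathcal B^+$ under shifts and extensions.

*Proof of (3).* The functor $(X,Y,\varphi)\mapsto X$ identifies $\mathcal L/\iota\mathcal B$ with $\mathcal B$, and restricts to $p$ on $\mathcal P$. Computing the cofibre of $E(\mathcal P)\oplus E(\mathcal B)\to E(\mathcal L)$ in the two possible orders gives

$$\mathrm{cofib}\big(E(\mathcal B)\to E(\mathcal B^+)\big)\simeq\mathrm{cofib}\,E(p).$$

Since $p\Delta=\mathrm{id}$, the right side is $\Sigma\,\mathrm{cofib}\,E(\Delta)$.

*Proof of (2).* We compute mapping spectra in the quotient. For $V\in\mathrm{Ind}\,\mathcal B$, write $V\le d$ if $\mathrm{map}(a,V)\le d$ for all $a\in\mathcal A$. This says that $V$ is $\le d$ for the induced $t$-structure on $\mathrm{Ind}\,\mathcal B$. Equivalently, $V$ is a filtered colimit of objects of $\mathcal B_{\le d}$ [AGH, §2].

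The functor $\Delta\colon\mathrm{Ind}\,\mathcal B\to\mathrm{Ind}\,\mathcal L$ has a colimit-preserving right adjoint $\Delta^R$. Put $M=\mathrm{cofib}(\mathrm{id}\to\Delta^R\Delta)$. By (1), $\mathrm{map}(a,Mb)\simeq D(a,b)$. Passing to extensions and filtered colimits, we get

$$V\le d\ \Longrightarrow\ MV\le d-m-1.\tag{5.2}$$

Fix $b\in\mathcal A$ and define

$$Z_0=\iota b,\qquad V_k=\Delta^RZ_k,\qquad Z_{k+1}=\mathrm{cofib}(\Delta V_k\to Z_k),\qquad Z_\infty=\mathrm{colim}\,Z_k.$$

The map $\Delta^R\Delta V_k\to V_k$ is a retraction of the unit. Hence $V_k\to V_{k+1}$ is null and $V_{k+1}\simeq\Sigma MV_k$. Moreover, $\mathrm{map}(a,V_0)=\mathrm{map}(\Delta a,\iota b)\simeq D(a,b)$. By (5.2),

$$V_k\le-(k+1)m-1.\tag{5.3}$$

We have $\Delta^RZ_\infty=0$, and the fibre of $Z_0\to Z_\infty$ lies in $\mathrm{Ind}\,\mathcal P$. Since $\Delta(\mathcal A)$ generates $\mathcal P$, (C) gives

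$$\mathrm{map}_{\mathcal B^+}(L,\iota b)\simeq\mathrm{map}(L,Z_\infty)\qquad(L\in\mathcal L).$$

So the cofibre of $\mathrm{map}_{\mathcal L}(L,\iota b)\to\mathrm{map}_{\mathcal B^+}(L,\iota b)$ has an exhaustive increasing filtration with quotients $\Sigma\,\mathrm{map}(L,\Delta V_k)$ for $k\ge0$. We apply this twice.

First take $L=\iota a$ with $a\in\mathcal A$. The quotients are $\Sigma\,\mathrm{map}(a,V_k)\le-m\le-2$. Thus $\mathcal B\to\mathcal B^+$ is bijective on $\mathrm{Ext}^{\le1}$ between objects of $\mathcal A$. By Lemma 2.3 it is a heart equivalence. Hence so is $F^+$.

Next take $L=\lambda a$. The map $\mathrm{map}(\Delta a,\Delta V)\to\mathrm{map}(\iota a,\Delta V)=\mathrm{map}(a,V)$ is a retraction of the unit. So (5.1) gives $\mathrm{map}(\lambda a,\Delta V)\simeq\Sigma\,\mathrm{map}(a,MV)$. By (5.2) and (5.3), the quotients are

$$\Sigma^2\mathrm{map}(a,MV_k)\le-(k+2)m\le-2m.$$

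Consider the composite

$$\mathrm{map}_{\mathcal L}(\lambda a,\iota b)\to\mathrm{map}_{\mathcal B^+}(\lambda a,\iota b)\xrightarrow{F^+}\mathrm{map}_{\mathcal C}(Fa,Fb).$$

Its source is the mapping spectrum from $(\Sigma^{-1}Fa\to0)$ to $(0\to Fb)$ in the arrow category of $\mathcal C$. The cofibre functor is left adjoint to $Y\mapsto(0\to Y)$, so the composite is an equivalence. The fibre of the second map is therefore the cofibre of the first, which is $\le-2m$. Since $\lambda a\simeq\iota a$ in $\mathcal B^+$, this says that $F^+$ has depth $\ge2m-1$. ∎

## 6. Proof of Theorem 1.3

Fix $j\in\mathbf Z$, with $j\ge0$ if $\mathcal A$ is not noetherian.

*The tower.* Start with $\mathcal B^0=D^b(\mathcal A)\to\mathcal C$ and set $\mathcal B^{k+1}=(\mathcal B^k)^+$. By Lemma 2.2 and Proposition 5.1, the functor $\mathcal B^k\to\mathcal C$ has depth $\ge2^k+1$. So $\mathrm{colim}_k\,\mathcal B^k\to\mathcal C$ induces equivalences on mapping spectra between objects of $\mathcal A$. These objects generate both sides, so this functor is an equivalence. Put

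$$Q^k(n)=\mathrm{cofib}\big(K(\mathcal B^0_n)\to K(\mathcal B^k_n)\big),\qquad S^k(n)=\mathrm{cofib}\big(Q^k(n)\to Q^{k+1}(n)\big).$$

Then $Q^0(n)=0$ and $Q(n)=\mathrm{colim}_k\,Q^k(n)$.

*One step.* Let $\mathcal P^k=\mathcal B^k\times_{\mathcal C}\mathcal B^k$. By Proposition 5.1(3), compatibly with the transition maps,

$$\pi_jS^k(n)\cong K_{j-1}(\mathcal P^k_n)\big/\Delta_*K_{j-1}(\mathcal B^k_n).$$

Put $h_0=1$, and $h_k=2^{k-1}$ for $k\ge1$. Then $2h_k\le2^k+1$. Propositions 5.1(1) and 4.1 show that

$$\pi_jS^k(N)\to\pi_jS^k(n)\ \text{ is zero whenever }\ N\ge(1+1/h_k)\,n.\tag{6.1}$$

*Finitely many steps.* Given $n_0\ge1$, define $n_{k+1}=\lceil(1+1/h_k)n_k\rceil$. We claim that

$$\pi_jQ^k(n_k)\to\pi_jQ^k(n_0)\ \text{ is zero.}\tag{6.2}$$

This is clear for $k=0$. By (6.1), the image in $\pi_jQ^{k+1}(n_k)$ of any class in $\pi_jQ^{k+1}(n_{k+1})$ lifts to $\pi_jQ^k(n_k)$. So (6.2) follows by induction.

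The product

$$\gamma=\prod_{k\ge0}\Big(1+\frac1{h_k}\Big)=2\cdot2\cdot\frac32\cdot\frac54\cdot\prod_{i\ge3}(1+2^{-i})\le\frac{15}{2}\,e^{1/4}$$

is less than $10$. Each rounding adds at most $1$, so

$$n_k\le\gamma\,(n_0+k).\tag{6.3}$$

*Removing the dependence on $k$.* Any class in $\pi_jQ(10n)$ comes from some $y\in\pi_jQ^k(10n)$. Let $\bar y\in\pi_jQ^k(n)$ be the image of $y$. It suffices to prove that $\bar y=0$.

For $\nu\ge1$, the assignment $t\mapsto t^\nu$ defines ring maps $\phi_\nu\colon A_l\to A_{\nu l}$ for all $l$. They commute with the transition maps. Let $\nu$ be so large that $\gamma(\nu n+k)\le10\nu n$. By (6.2) and (6.3) with $n_0=\nu n$, the map $\pi_jQ^k(10\nu n)\to\pi_jQ^k(\nu n)$ is zero. Applying it to $(\phi_\nu)_*y$ gives

$$(\phi_\nu)_*\bar y=0\quad\text{in }\pi_jQ^k(\nu n).$$

As an $A_n$-bimodule, $A_{\nu n}\simeq A_n^{\oplus\nu}$, with basis $1,t,\dots,t^{\nu-1}$. This splitting already exists for the underlying pointed monoids. So restriction of scalars is an exact functor $\mathrm{Perf}(A_{\nu n})\to\mathrm{Perf}(A_n)$, and extension followed by restriction is $\mathrm{id}^{\oplus\nu}$. It follows that $\nu\bar y=0$.

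This holds for all large $\nu$. Taking two consecutive values gives $\bar y=0$, which proves the vanishing statement.

If $\mathcal A$ is noetherian, the Milnor sequence now gives $\varprojlim Q(n)=0$, and $Q(1)=0$ by (B). Hence $\mathrm{Cur}(D^b(\mathcal A))\simeq\mathrm{Cur}(\mathcal C)$. ∎

**Corollary 6.1.** *Every heart equivalence $\mathcal B\to\mathcal C$ with noetherian heart $\mathcal A$ induces an equivalence $\mathrm{Cur}(\mathcal B)\simeq\mathrm{Cur}(\mathcal C)$.*

*Proof.* The proof above applies to any heart equivalence out of $D^b(\mathcal A)$. Apply it to $D^b(\mathcal A)\to\mathcal B$ and to the composite $D^b(\mathcal A)\to\mathcal B\to\mathcal C$. ∎

## 7. Localization, dévissage and Theorem 1.4

For a noetherian abelian category put $G(\mathcal A)=\mathrm{Cur}(D^b(\mathcal A))$. For a left noetherian ring $\Lambda$, let $\mathrm{mod}\,\Lambda$ be the category of finitely generated modules.

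**Proposition 7.1.**

1. *For a Serre subcategory $\mathcal S$ of a noetherian abelian category $\mathcal A$, the sequence $G(\mathcal S)\to G(\mathcal A)\to G(\mathcal A/\mathcal S)$ is a cofibre sequence.*
2. *For a nilpotent ideal $I$ of a left noetherian ring $\Lambda$, restriction of scalars induces an equivalence $G(\mathrm{mod}\,\Lambda/I)\simeq G(\mathrm{mod}\,\Lambda)$.*

*Proof.* (1) By [Miy, Theorem 3.2], $D^b(\mathcal A/\mathcal S)$ is the Verdier quotient of $D^b(\mathcal A)$ by the category $D^b_{\mathcal S}(\mathcal A)$ of complexes with homology in $\mathcal S$. The functor $D^b(\mathcal S)\to D^b_{\mathcal S}(\mathcal A)$ is a heart equivalence, so Corollary 6.1 applies.

(2) We may assume that $I^2=0$. Consider the ring

$$\Gamma=\begin{pmatrix}\Lambda&\Lambda\\ I&\Lambda\end{pmatrix}\Big/\begin{pmatrix}0&I\\0&I\end{pmatrix},$$

with diagonal idempotents $e_1,e_2$. It is finitely generated as a left $\Lambda$-module, so it is left noetherian. We have

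$$e_1\Gamma e_1=\Lambda,\qquad e_2\Gamma e_2\cong\Gamma/\Gamma e_1\Gamma\cong\Lambda/I,\qquad\Gamma/\Gamma e_2\Gamma\cong\Lambda/I.$$

The functor $X\mapsto e_iX$ exhibits $\mathrm{mod}\,e_i\Gamma e_i$ as the Serre quotient of $\mathrm{mod}\,\Gamma$ by $\mathcal S_i=\mathrm{mod}\,(\Gamma/\Gamma e_i\Gamma)$.

The composite $\mathcal S_1\to\mathrm{mod}\,\Gamma\to\mathrm{mod}\,e_2\Gamma e_2$ is an equivalence. So (1), applied to $\mathcal S_2$, gives $G(\mathcal S_1)\oplus G(\mathcal S_2)\simeq G(\mathrm{mod}\,\Gamma)$. Now (1), applied to $\mathcal S_1$, shows that $\mathcal S_2\to\mathrm{mod}\,\Gamma\to\mathrm{mod}\,e_1\Gamma e_1$ induces an equivalence on $G$. This composite is the restriction functor $\mathrm{mod}\,\Lambda/I\to\mathrm{mod}\,\Lambda$. ∎

*Proof of Theorem 1.4.* Regularity gives $D^b(\mathrm{mod}\,\Lambda/I)\simeq\mathrm{Perf}(\Lambda/I)$. By Theorem 1.3, Proposition 7.1 and (A),

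$$\mathrm{Cur}(\mathcal C)\simeq G(\mathrm{mod}\,\Lambda)\simeq G(\mathrm{mod}\,\Lambda/I)\simeq\mathrm{TR}(\Lambda/I).$$

For the second assertion, consider extension of scalars along $k=\tau_{\ge0}R\to R$. It is bijective on $\mathrm{Ext}^{\le1}$ between finite-dimensional vector spaces. By Lemma 2.3, the stable subcategory of $\mathrm{Perf}(R)$ generated by $R$ has a bounded $t$-structure with heart $\mathrm{mod}\,k$. This subcategory is then idempotent complete, so it is all of $\mathrm{Perf}(R)$. ∎

## 8. Ring spectra

*Proof of Theorem 1.1.* Let $\mathcal A$ be the category of $\Lambda$-modules that have a finite filtration whose quotients are finitely generated $\Lambda/J$-modules. It is a Serre subcategory of all $\Lambda$-modules, and it is noetherian.

For $B\in\{\Lambda,r\}$, let $D_{\mathcal A}(B)$ consist of the $B$-modules with finitely many nonzero homotopy groups, each in $\mathcal A$. By hypothesis this is a thick subcategory of $\mathrm{Perf}(B)$. Every $\Lambda/J$-module lies in the localizing subcategory generated by $\Lambda/J$. By (C), $D_{\mathcal A}(B)$ is therefore the thick subcategory generated by $\Lambda/J$. In particular, there is a cofibre sequence

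$$\mathrm{Cur}(D_{\mathcal A}(r))\to\mathrm{Cur}(r)\to\mathrm{Cur}(R).$$

The Postnikov $t$-structure makes $D_{\mathcal A}(B)$ a $t$-category with heart $\mathcal A$. Restriction of scalars $D_{\mathcal A}(\Lambda)\to D_{\mathcal A}(r)$ is a heart equivalence. Corollary 6.1 thus gives a cofibre sequence

$$\mathrm{Cur}(D_{\mathcal A}(\Lambda))\to\mathrm{Cur}(r)\to\mathrm{Cur}(R).\tag{8.1}$$

Write $J=(x_1,\dots,x_k)$ with the $x_i$ central. The thick subcategory $\mathrm{Perf}(\Lambda\text{ on }J)$ contains $\Lambda/J$ and is generated by the Koszul complex of the $x_i$. That complex is bounded and its homology is killed by $J$. So it lies in the localizing subcategory generated by $\Lambda/J$. By (C) again,

$$D_{\mathcal A}(\Lambda)=\mathrm{Perf}(\Lambda\text{ on }J).$$

For any ring $\Lambda$ and central elements $x_i$, put $J'=(x_1,\dots,x_{k-1})$. The usual localization sequence

$$\mathrm{Perf}(\Lambda\text{ on }J)\to\mathrm{Perf}(\Lambda\text{ on }J')\to\mathrm{Perf}(\Lambda[x_k^{-1}]\text{ on }J')$$

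is a Verdier sequence up to idempotent completion [Nee]. By (A) and induction on $k$, the category $\mathrm{Perf}(\Lambda\text{ on }J)$ has bounded below $\mathrm{THH}$, and $\tau$ is an equivalence on it. The map $\tau$ is also an equivalence on $\mathrm{Perf}(r)$. Its naturality identifies the first map of (8.1) with the transfer on $\mathrm{TR}$. ∎

*Proof of Corollary 1.2.* Put $r=\tau_{\ge0}R$ and $\Lambda=\pi_0R$. We first check that $\Lambda$ is perfect over $r$ and that $\mathrm{map}_r(\Lambda,R)=0$. In the periodic case, a unit $\beta$ of degree $d$ gives a cofibre sequence $\Sigma^dr\xrightarrow{\beta}r\to\Lambda$, and both statements follow. For $KO$ and $\mathrm{Tmf}$ they follow from [BL, §§3–4]. It is shown there that $\mathbf Z$ is perfect over $ko$ and $\mathrm{tmf}$, and that $KO$ and $\mathrm{Tmf}$ are obtained from these rings by localizations that kill $\mathbf Z$.

The cofibre of $r\to R$ is bounded above. It is thus a colimit of bounded modules, and lies in the localizing subcategory generated by $\Lambda$. By (C), $r\to R$ is the finite localization that kills $\Lambda$. Since $\Lambda$ is regular, every finitely generated $\Lambda$-module is perfect over $\Lambda$, and hence over $r$. Apply Theorem 1.1 with $J=0$. ∎

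*Proof of Theorem 1.5.* For a $\mathbf Q$-algebra $R$, all the Tate spectra $\mathrm{THH}(R)^{tC_p}$ vanish. The formula for mapping spectra of cyclotomic spectra [NS, Proposition II.1.5] then gives

$$\mathrm{TR}(R)\simeq\prod_{i\ge1}\mathrm{THH}(R)^{hC_i}.\tag{8.2}$$

If $R$ is an $\mathbf E_\infty$-ring, it is a retract of $\mathrm{THH}(R)$, and therefore of $\mathrm{TR}(R)$. For $R=\mathbf Q\oplus\Sigma^{-2}\mathbf Q$ we get $\pi_{-2}\mathrm{TR}(R)\ne0$. On the other hand, Theorem 1.4 gives $\mathrm{Cur}(R)\simeq\mathrm{TR}(\mathbf Q)\simeq\prod_{i\geq 1}\mathbf Q$, which is concentrated in degree $0$.

Now take $R=KU$. The underlying spectrum of $\mathrm{THH}(KU)$ is a $KU$-module. So the Adams map $\Sigma^4\mathbf S/3\to\mathbf S/3$ becomes an equivalence of cyclotomic spectra after tensoring with $\mathrm{THH}(KU)$. Since $\mathrm{TR}$ is exact, $\mathrm{TR}(KU)/3$ is $4$-periodic. It is therefore either zero or unbounded below.

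By Corollary 1.2, $\mathrm{Cur}(KU)$ is the cofibre of the transfer $\mathrm{TR}(\mathbf Z)\to\mathrm{TR}(ku)$. Both terms are limits of towers of connective spectra, so $\mathrm{Cur}(KU)/3$ is bounded below. It remains to show that it is nonzero.

The composite $\mathrm{Perf}(ku)\to\mathrm{Perf}(\mathbf Z)\to\mathrm{Perf}(ku)$ is the cofibre of $\beta\colon\Sigma^2\mathrm{id}\to\mathrm{id}$. By additivity it induces zero on $\pi_*(\mathrm{TR}(ku)/3)$. If the transfer were an equivalence mod $3$, then $\mathrm{TR}(ku)/3\to\mathrm{TR}(\mathbf Z)/3$ would be zero on homotopy groups. But the trace of $[ku]\in K_0(ku)$ maps to $1\ne0$ in $\pi_0(\mathrm{THH}(\mathbf Z)/3)$. Hence $\mathrm{Cur}(KU)/3\ne0$, and $\mathrm{Cur}(KU)\not\simeq\mathrm{TR}(KU)$.

The first example is $(-2)$-connective. Together with the known case $d\le1$, it proves the last assertion. ∎

**Remark 8.1.** The hypothesis $\pi_{-1}R=0$ in Theorem 1.4 is necessary. The ring $R=\mathbf Q\oplus\Sigma^{-1}\mathbf Q$ is $(-1)$-connective, so $(*)$ and (8.2) give $\pi_{-1}\mathrm{Cur}(R)\ne0$. Yet $\mathbf Q\to R$ is a $K$-theory equivalence by [BuL, Theorem 1.1]. Thus a map of rings can be a $K$-theory equivalence by dévissage without being an equivalence on curves.
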